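\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\S{\mathbb S}
\def\1{\mathbf 1}
\def\bS{\boldsymbol\Sigma}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cN{\mathcal N}
\def\cA{\mathcal A}
\def\cP{\mathcal P}
\def\Pu{\mathfrak P}
\def\eps{\varepsilon}
\def\d{\mathrm d}

\title{\bf Zero--sum stochastic differential games with separated noises and merely continuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

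\begin{document}
\maketitle

\begin{abstract}
We study uniformly non--degenerate zero--sum games in weak formulation in which each player controls the covariance of his own noise. The corresponding Isaacs equation is neither convex nor concave. For an open and dense family of pairs of covariance sets, we prove that this equation satisfies the comparison principle as soon as the coefficients are uniformly continuous, and that the game has a value under the Isaacs condition. No H\"older or Dini modulus is required. One player's set may be arbitrary when the other's is, for instance, an ellipsoid, an entropy ball, a box or a matrix interval. The proof uses no interior bound on the Hessian of the solution. We show that optimal plays of the frozen game avoid its singular set, and deduce that the Hessian is uniformly integrable along almost optimal plays of the original game.
\end{abstract}

\section{Introduction}

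A theorem of Stroock and Varadhan \cite{SV} says that a non--degenerate diffusion is determined in law by its coefficients as soon as they are continuous. This is one of the main reasons for using weak solutions. For zero--sum games in which both players act on the volatility, the existing theory asks for much more. Fleming and Souganidis \cite{FS} work with Lipschitz coefficients. Feedback formulations were developed by Pham and Zhang \cite{PZ}, S\^irbu \cite{Sirbu}, and Possama\"i, Touzi and Zhang \cite{PTZ}. The last paper, which is our starting point, allows for general feedback controls and weak solutions. It obtains the value when the range of the controlled coefficients is essentially independent of the state, and when the Hamilton--Jacobi--Bellman--Isaacs (HJBI) equation is assumed to have a unique viscosity solution. When the volatility is not controlled, backward SDEs give a complete answer, see Hamad\`ene and Lepeltier \cite{HL}.

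\vspace{0.5em}
Uniqueness is the real obstacle, already for Markovian and uniformly parabolic equations. With continuous coefficients there are a minimal and a maximal solution \cite{CKLS}. The doubling of variables identifies them when the diffusion coefficient is H\"older continuous with exponent above $1/2$ (Ishii and Lions \cite{IL}, in the elliptic case), or slightly below $1/2$ (Krylov \cite{K14}).\footnote{The introduction of \cite{K14} also points to an earlier statement for continuous coefficients. We have not checked that statement and do not use it.} For a general modulus of continuity, the standard route is the $W^{2,p}$ theory of Caffarelli \cite{C89}, see also \cite{Wang,CKS}. It starts from Hessian bounds for the equation with frozen coefficients. These hold for convex or concave equations and a few others \cite{CC03}, and fail in general \cite{NV}.

\vspace{0.5em}
In this paper we prove a result of Stroock--Varadhan type for games with separated noises, where the covariance of the state is a sum $c_0(t,x,a_0)+c_1(t,x,a_1)$. The drift and the running cost may couple the actions arbitrarily. Our first result, Theorem \ref{thm:pde}, is the comparison principle for the HJBI equation with uniformly continuous coefficients. Its only additional hypothesis is that the pairs of convex sets generated by $c_0$ and $c_1$ stay within a fixed open and dense family. Our second result, Theorem \ref{thm:game}, gives the value of the game, for path--dependent terminal payoffs, together with $\eps$--optimal feedback controls. Uniqueness is no longer an assumption, and the range of the controls may depend on the state. We do not know whether the open dense family contains all pairs, and we do not treat non--separated noises.

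\vspace{0.5em}
The gap between the maximal and the minimal solution is controlled by the integral of the Hessian along almost optimal plays. We estimate this integral by a blow--up argument, which reduces it to a property of the frozen game: along \emph{every} optimal play, the gradient of the solution is a martingale. This property is delicate, because the optimal covariance is only measurable, and such coefficients need not determine the law of the state \cite{Nad}.

\vspace{0.5em}
Several ingredients come from earlier work. The approximating equations are Krylov's \cite{K13,K14}. Integrating Bernstein's inequality along the linearised diffusion is the idea of Evans's adjoint method \cite{Evans}. The iteration over levels of the Hessian is modelled on \cite{C89}, with an occupation measure in place of Lebesgue measure. The closest work on sums of convex and concave operators is that of Collins \cite{Collins}. He observed that the concave part, evaluated on a smooth solution, is a supersolution of the linearised equation, and derived $C^{2,\beta}$ estimates from a Hessian bound when both parts are smooth. Lemma \ref{lem:super} is a viscosity version of his observation. Lemma \ref{lem:flat} follows the scheme of Caffarelli and Yuan \cite{CY}, Collins \cite{Collins} and Savin \cite{Savin}; see Guti\'errez and Huang \cite{GH} for recent partial regularity results with non--differentiable operators.

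\vspace{0.5em}
\noindent{\bf Notations:} $\S^d$ is the space of symmetric matrices, $c:\gamma:={\rm Tr}[c\gamma]$, and $\S_\delta:=\{c\in\S^d:\delta I\le c\le\delta^{-1}I\}$. An It\^o process $X$ has \emph{covariance} $c$ if $\d\langle X\rangle_t=2c_t\,\d t$. For $\theta=(t,x)$, we set $Q_r(\theta):=[t-r^2,t+r^2]\times\overline B_r(x)$ and
\[
E(v;\theta,r):=r^{-2}\min_\ell\max_{Q_r(\theta)}|v-\ell|,\qquad
\Theta_\rho v(\theta):=\sup_{0<r\le\rho}E(v;\theta,r),\qquad \Theta:=\Theta_1,
\]
where $\ell$ ranges over affine functions of $x$. The map $\Theta_\rho$ is subadditive, and $|D^2v|\le C\Theta_\rho v$ wherever $v$ has a second--order expansion in $x$. Let $\mathcal M^\pm$ be the maximum and the minimum of $c:\gamma$ over $c\in\S_\delta$. We write $v\in\Pu(\rho)$ if $v$ is continuous and $\partial_tv+\mathcal M^+(D^2v)\ge-\rho$, $\partial_tv+\mathcal M^-(D^2v)\le\rho$ in the viscosity sense, for an ellipticity constant fixed by the context. The constant $C$ may change from line to line. The classical results we use are listed as (T1)--(T6) in the Appendix.

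\section{Separated noises and examples}\label{sect:ex}

Let $\cK$ be the set of pairs $\bS=(\Sigma_0,\Sigma_1)$ of non--empty compact convex sets of non--negative matrices such that all elements of $\Sigma_0+\Sigma_1$ are positive definite. We endow $\cK$ with the Hausdorff distance. Player $0$ minimises and Player $1$ maximises, so we introduce
\[
G(\gamma):=\min_{c\in\Sigma_0}c:\gamma,\qquad F(\gamma):=\max_{c\in\Sigma_1}c:\gamma,
\]
and the set of saddle covariances
\[
\cS(\gamma):=\big\{c_0+c_1:\ c_i\in\Sigma_i,\ c_0:\gamma=G(\gamma),\ c_1:\gamma=F(\gamma)\big\}.
\]
The map $\cS$ has compact convex values and a closed graph. For a subspace $V$ with orthogonal projection $\pi$, put $\gamma_V:=\pi\gamma\pi$.

\begin{definition}\label{def:standard}
A compact convex set of non--negative matrices is \emph{round} if its elements all have the same range $V\ne\{0\}$, and its support function is $C^2$ on $\{\gamma:\gamma_V\ne0\}$. A pair $\bS\in\cK$ is \emph{standard} if at least one of the following holds:

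{\rm(i)} one of the two sets is round;

{\rm(ii)} one of the two sets has a least element for the order of symmetric matrices;

{\rm(iii)} some element of $\Sigma_1$ is a positive multiple of some element of $\Sigma_0$.
\end{definition}

In (i) and (ii), nothing is required of the other player's set.

\begin{example}{\rm
In robust control, Nature often selects $c_0=\sigma(t,x)a_0\sigma(t,x)^\top$, where $\sigma$ is a reference volatility with bounded inverse, and $a_0$ ranges over a ball around $I$. This set is round for a Frobenius ball of positive definite matrices, and for the entropy ball $\{a_0>0:{\rm Tr}[a_0]-\log\det a_0\le d+\rho\}$. The controller may add a noise of his own, with an arbitrary compact set of actions.}
\end{example}

\begin{example}{\rm
In a pursuit game the state is $(X^0,X^1)\in\R^{d_0}\times\R^{d_1}$, and Player $i$ chooses the covariance of $X^i$. Both $F$ and $G$ are then degenerate. The pair is standard if one player chooses from a ball as above, from a matrix interval, or from a box of diagonal matrices.}
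\end{example}

\begin{remark}\label{rem:formal}{\rm
Here is the formal computation behind the proof. Suppose that $(F+G)(D^2w)$ is constant and that everything is smooth. Let $\mathcal L:=(F'+G'):D^2$ and $M:=D^2w$. Differentiating once gives $\mathcal L\,Dw=0$, so $M$ is square integrable along the optimal diffusion. Differentiating twice gives, as in \cite{Collins},
\[
\mathcal L\,G(M)=\sum_{i,j}\Big(F'_{ij}\,G''[\partial_iM,\partial_jM]-G'_{ij}\,F''[\partial_iM,\partial_jM]\Big)\le0.
\]
Thus the optimal diffusion should never reach the set where $G(M)=+\infty$. Section \ref{sect:frozen} proves both facts when $\Sigma_0$ is round.}
\end{remark}

\section{Main results}

\subsection{HJBI characterisation}

Let $T>0$, let $A_0,A_1$ be compact metric spaces, and write $a=(a_0,a_1)$.

\begin{assumption}\label{ass}
The functions $b(t,x,a)\in\R^d$, $f(t,x,a)\in\R$ and $c_i(t,x,a_i)\in\S^d$ are bounded, continuous, and uniformly continuous in $(t,x)\in[0,T]\times\R^d$, uniformly in $a$. Moreover $c_i\ge0$ and $c:=c_0+c_1\in\S_\delta$ for some $\delta>0$.
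\end{assumption}

Let $\Sigma_i(\theta)$ be the convex hull of $c_i(\theta,A_i)$. The range of $\bS(\cdot)$ is relatively compact in $\cK$. Define
\[
h(\theta,z,\gamma,a):=c(\theta,a):\gamma+b(\theta,a)\cdot z+f(\theta,a),\qquad H:=\min_{a_0}\max_{a_1}h,
\]
and consider the HJBI equation
\begin{equation}\label{HJBI}
-\partial_tu-H(t,x,Du,D^2u)=0\quad\mbox{on }(0,T)\times\R^d.
\end{equation}

\begin{theorem}\label{thm:pde}
There is an open and dense set $\cO\subset\cK$, which contains every standard pair, with the following property. Let Assumption \ref{ass} hold, and suppose that
\begin{equation}\label{range}
\mbox{the closure of }\{\bS(\theta):\theta\in[0,T]\times\R^d\}\mbox{ is contained in }\cO.
\end{equation}
Let $g$ be bounded and uniformly continuous on $\R^d$. Then

{\rm(i)} equation \eqref{HJBI} has a bounded uniformly continuous viscosity solution $u$ with $u(T,\cdot)=g$;

{\rm(ii)} if $\underline v$ is a bounded upper semicontinuous sub--solution, $\overline v$ is a bounded lower semicontinuous super--solution, and $\underline v(T,\cdot)\le g\le\overline v(T,\cdot)$, then $\underline v\le u\le\overline v$ on $(0,T]\times\R^d$.
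\end{theorem}

The set $\cO$ depends only on $d$. Condition \eqref{range} restricts the values of $\bS(\cdot)$, and not its modulus of continuity or the ellipticity ratio. Being open and dense, $\cO$ also contains a dense set of pairs of polytopes, which correspond to finite action sets.

\subsection{The game in weak formulation}

Let $X$ be the canonical process on the space of continuous paths starting from $0$. A control of Player $i$ is an $A_i$--valued progressively measurable process $\alpha^i$ on this space. For $\alpha=(\alpha^0,\alpha^1)$, let $\cP(\alpha)$ be the set of laws of weak solutions of
\[
\d X_t=b(t,X_t,\alpha_t)\,\d t+\big(2c(t,X_t,\alpha_t)\big)^{1/2}\d W_t .
\]
Given a bounded functional $\xi$ of the path, uniformly continuous for the supremum norm, set
\[
J(\alpha,\P):=\E^\P\Big[\xi+\int_0^Tf(t,X_t,\alpha_t)\,\d t\Big].
\]
A control is \emph{elementary} if, on each interval $[t_{j-1},t_j)$ of a finite grid, it is a Borel function of $(t,X_t)$ chosen from a countable list according to the path up to $t_{j-1}$. By (T6), $\cP(\alpha)\ne\emptyset$ when both controls are elementary. Let $\cA^0,\cA^1$ be any classes containing the elementary controls such that $\cP(\alpha)\neq\emptyset$ on $\cA^0\times\cA^1$. As in \cite{PTZ}, define
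\[
\overline V_0:=\inf_{\alpha^0\in\cA^0}\sup_{\alpha^1\in\cA^1}\sup_{\P\in\cP(\alpha)}J(\alpha,\P),\qquad
\underline V_0:=\sup_{\alpha^1\in\cA^1}\inf_{\alpha^0\in\cA^0}\inf_{\P\in\cP(\alpha)}J(\alpha,\P).
\]

\begin{theorem}\label{thm:game}
Let Assumption \ref{ass}, condition \eqref{range} and the Isaacs condition $H=\max_{a_1}\min_{a_0}h$ hold. Then $\overline V_0=\underline V_0=:V_0$, independently of the classes $\cA^i$. For every $\eps>0$, there are elementary controls $\widehat\alpha^0,\widehat\alpha^1$ such that
\[
J(\widehat\alpha^0,\alpha^1,\P)-\eps\le V_0\le J(\alpha^0,\widehat\alpha^1,\P')+\eps
\]
for all controls $\alpha^0,\alpha^1$ and all $\P\in\cP(\widehat\alpha^0,\alpha^1)$, $\P'\in\cP(\alpha^0,\widehat\alpha^1)$. If $\xi=g(X_T)$, then $V_0=u(0,0)$, and the $\widehat\alpha^i$ can be taken Markovian.
\end{theorem}

\begin{remark}{\rm
Replacing each $A_i$ by the set of probability measures on $A_i$ leaves $\bS(\cdot)$ unchanged, and enforces the Isaacs condition by the minimax theorem. Hence Assumption \ref{ass} and \eqref{range} alone give a value in mixed controls.}
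\end{remark}

\section{The game with frozen coefficients}\label{sect:frozen}

Fix $\bS\in\cK$. A \emph{normalised solution} is a function $W(t,x)=\kappa t+w(x)$ with $|W|\le24(1+|t|+|x|^2)$, where $w$ is a viscosity solution of
\begin{equation}\label{frozen}
\kappa+F(D^2w)+G(D^2w)=0\quad\mbox{on }\R^d.
\end{equation}
By (T2), $M:=D^2w$ exists a.e., $Dw$ is continuous, and $|Dw(x)|\le C(1+|x|)$. An \emph{optimal play} is a continuous martingale $X$ on $[0,2]$ with $X_0=0$, whose covariance takes values in $\Sigma_0+\Sigma_1$ and satisfies $c_t\in\cS(M(X_t))$, $\d t\otimes\d\P$--a.e. This makes sense by Krylov's estimate (T6). Set
\[
\Phi(\bS,L):=\sup\,\E\int_0^1\1_{\{|X_t|\le1,\ \Theta W(t,X_t)>L\}}\,\d t,
\]
where the supremum is over all normalised solutions and all their optimal plays.

\begin{proposition}\label{prop:frozen}
If $\bS$ is standard, then $\sup_{L\ge1}L^2\,\Phi(\bS,L)<\infty$.
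\end{proposition}

Replacing $W$ by $-W$ exchanges the players. We may therefore assume that the distinguished set in Definition \ref{def:standard} (i) or (ii) is $\Sigma_0$. Unless stated otherwise, constants in this section depend only on $\bS$.

\subsection{The singular set}

\begin{lemma}\label{lem:super}
There is a lower semicontinuous $\psi:\R^d\to[-C,\infty]$ such that $\psi\le G(M)$ wherever $w$ has a second--order expansion, and
\begin{equation}\label{harnack}
\Big(\frac1{|B_r|}\int_{B_r(x)}\big(G(M)-m\big)^{p_0}\Big)^{1/p_0}\le C\Big(\inf_{B_r(x)}\psi-m\Big)
\quad\mbox{for every real }m\le\inf_{\overline B_{2r}(x)}\psi.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathsf U_t$ and $\mathsf T_t$ be the viscosity solution semigroups of $\partial_tv=(F+G)(D^2v)$ and $\partial_tv=G(D^2v)$, acting on continuous functions with quadratic growth. For a standard Gaussian vector $\zeta$, put
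\[
\mathsf s\varphi(x):=\max_{c\in\Sigma_1}\E\varphi\big(x+(2\eps c)^{1/2}\zeta\big),\qquad
\mathsf t\varphi(x):=\min_{c\in\Sigma_0}\E\varphi\big(x+(2\eps c)^{1/2}\zeta\big).
\]
Gaussian convolutions commute, so, with obvious notation,
\[
\mathsf s\mathsf t\varphi\le\max_{\Sigma_1}\min_{\Sigma_0}\E\E\varphi\le\min_{\Sigma_0}\max_{\Sigma_1}\E\E\varphi\le\mathsf t\mathsf s\varphi .
\]
By monotonicity, $(\mathsf s\mathsf t)^n\mathsf t^m\le\mathsf t^m(\mathsf s\mathsf t)^n$. The schemes $\mathsf s\mathsf t$ and $\mathsf t$ are monotone and consistent, and preserve quadratic growth uniformly on bounded time intervals. They therefore converge locally uniformly as $\eps\to0$, see \cite{BS}. We obtain
\[
\mathsf U_t\mathsf T_\tau w\le\mathsf T_\tau\mathsf U_tw=\mathsf T_\tau w-\kappa t .
\]
Hence $\kappa+(F+G)(D^2\mathsf T_\tau w)\le0$ in the viscosity sense. By (T2), $\psi_\tau:=(\mathsf T_\tau w-w)/\tau$ satisfies $\mathcal M^-(D^2\psi_\tau)\le0$.

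Comparison with polynomials shows that $|\psi_\tau(x)|\le C\sup_{r>0}E(w;x,r)$, and that $\psi_\tau(x)\to G(M(x))$ as $\tau\to0$ wherever $w$ has a second--order expansion. By (T3) and the growth of $w$, the average of $|\psi_\tau|^{p_0}$ over $B_R$ is bounded uniformly in $\tau$ and $R\ge1$. The local maximum principle for $-\psi_\tau$ then gives $\psi_\tau\ge-C$ on $\R^d$. Define $\psi(x):=\liminf_{\tau\to0,\,y\to x}\psi_\tau(y)$. For $m$ as in \eqref{harnack}, we have $\psi_\tau\ge m-o(1)$ on $\overline B_{2r}(x)$. The weak Harnack inequality and Fatou's lemma give \eqref{harnack}.
\end{proof}

\emph{From here until the end of Subsection \ref{sect:mart}, $\Sigma_0$ is round.} Call $P$ a \emph{solution polynomial} if it has degree at most two and solves \eqref{frozen}. Let $\Xi(x,r)$ be the minimum of $r^{-2}\sup_{B_r(x)}|w-P|$ over solution polynomials.

\begin{lemma}\label{lem:flat}
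There are $\beta,\vartheta,\eta_0\in(0,1)$ with the following properties.

{\rm(i)} Let $P$ be a solution polynomial with $|w-P|\le\eps r^2$ on $B_r(x)$, where $\eps\le\eta_0|(D^2P)_V|$. Then $w\in C^{2,\beta}(B_{r/2}(x))$, and $\sup|M-D^2P|+r^\beta[M]_\beta\le C\eps$ on this ball.

{\rm(ii)} For every $\eta>0$ there is $\eta'>0$ such that, if $G(M)$ is within $\eta'$ of some constant outside a fraction $\eta'$ of $B_r(x)$, then $\Xi(x,\vartheta r)\le\max\{\Xi(x,r)/2,\eta\}$.
\end{lemma}

\begin{proof}
Consider solutions $w_k$ and solution polynomials $P_k$, with Hessians $M_k$, such that $|w_k-P_k|\le\eps_kr_k^2$ on $B_{r_k}(x_k)$. The functions $v_k:=(\eps_kr_k^2)^{-1}(w_k-P_k)(x_k+r_k\,\cdot)$ solve $(F_k+G_k)(D^2v_k)=0$ in $B_1$, where
\[
G_k(\gamma):=\eps_k^{-1}\big(G(M_k+\eps_k\gamma)-G(M_k)\big),
\]
and $F_k$ is defined likewise. Along a subsequence, $(v_k,F_k,G_k)\to(v,\bar F,\bar G)$ locally uniformly. Here $\bar F$ is convex, $\bar G$ is concave, their gradients lie in $\Sigma_1$ and $\Sigma_0$, and $(\bar F+\bar G)(D^2v)=0$. We claim that, for some $\beta'>0$,
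\begin{equation}\label{limitreg}
\|v\|_{C^{2,\beta'}(B_{1/4})}\le C
\end{equation}
in each of the following two cases.

\emph{Case 1: $\eps_k/|(M_k)_V|\to0$.} By roundness and homogeneity, $\bar G$ is linear, and \eqref{limitreg} is the Evans--Krylov theorem.

\emph{Case 2: $G_k(D^2v_k)-m_k\to0$ in measure, for some constants $m_k$.} By Lemma \ref{lem:measure}, $\bar G(D^2v)=\bar m=-\bar F(D^2v)$ a.e. for a constant $\bar m$, and $|\bar m|\le C$ by (T3). By Lemma \ref{lem:ae}, $\bar G(D^2v)=\bar m$ in the viscosity sense. This equation involves only derivatives along $V$. It thus holds on each translate of $V$, where it is concave and uniformly elliptic. The restrictions of $v$ to these slices satisfy Evans--Krylov estimates. Since $v$ is H\"older continuous, interpolation applied to the difference of two slices shows that $(D^2v)_V$ is H\"older continuous in all variables. Fix $\bar c\in\Sigma_0$. Then
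\[
\bar F(D^2v)+\bar c:D^2v=-\bar m+\bar c:(D^2v)_V\quad\mbox{a.e.}
\]
The operator on the left is convex and uniformly elliptic, and we regard the right side as a given H\"older function. Lemma \ref{lem:ae} and (T2) yield \eqref{limitreg}.

Fix $\beta<\beta'$, and then $\vartheta$ so small that $C\vartheta^{\beta'}<\vartheta^\beta\le1/2$. Correct the Taylor polynomial of $v$ at $0$ by $o(1)|y|^2$, so that it solves the equation of $v_k$. In both cases we get $\Xi_k(x_k,\vartheta r_k)\le\vartheta^\beta\eps_k$ for large $k$, where $\Xi_k$ refers to $w_k$.

If (ii) failed, we could take $\eps_k=\Xi_k(x_k,r_k)\ge\vartheta^2\eta$ in Case 2, and reach a contradiction. Similarly, Case 1 shows that, when $\eps/|(D^2P)_V|$ is small, $(r,\eps,P)$ can be replaced by $(\vartheta r,\vartheta^\beta\eps,P')$, where necessarily $|D^2P'-D^2P|\le C\eps$. For $\eta_0$ small this step can be iterated indefinitely at every point of $B_{r/2}(x)$, which proves (i).
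\end{proof}

\begin{lemma}\label{lem:structure}
Either $w$ is a polynomial of degree at most two, or there is an open set $U$ of full measure such that $w\in C^{2,\beta}_{\rm loc}(U)$, $G(M)>0$ on $U$, and $G(M(x))\to\infty$ as $x$ tends to any point of $\partial U$.
\end{lemma}

\begin{proof}
Let $m:=\inf\psi$. By \eqref{harnack}, $G(M)(R\,\cdot)\to m$ in measure on $B_1$ as $R\to\infty$. Since $\Xi(0,R)$ is bounded for $R\ge1$, Lemma \ref{lem:flat} (ii) gives $\Xi(0,R)\to0$. Let $P_R$ attain $\Xi(0,R)$. Applying (T3) to $w-P_R\in\Pu(0)$, we find $G(D^2P_R)\to m$. Suppose that $m\ne0$. Since $|G(\gamma)|\le C|\gamma_V|$, Lemma \ref{lem:flat} (i) applies for all large $R$, and shows that $M$ is constant. Suppose next that $m=0$ is attained. Then $G(M)=0$ a.e. by \eqref{harnack}, so $\Xi(0,\vartheta R)\le\Xi(0,R)/2$ for every $R$, and $\Xi(0,\cdot)=0$.

In the remaining case $\psi>0$ everywhere. The set $U:=\{\psi<\infty\}$ has full measure. For $x\in U$, \eqref{harnack} and lower semicontinuity give $G(M)(x+r\,\cdot)\to\psi(x)$ in measure on $B_1$ as $r\to0$. By Lemma \ref{lem:flat} (ii), $\Xi(x,\vartheta^j)\to0$. As above, the optimal polynomials satisfy $G(D^2P_j)\to\psi(x)>0$, so $w$ is $C^{2,\beta}$ near $x$. Finally, the inequality $\psi\le G(M)$ shows that $U$ is open, and gives the two assertions on $G(M)$ by lower semicontinuity of $\psi$.
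\end{proof}

\subsection{Martingale properties of optimal plays}\label{sect:mart}

Even inside $U$, the function $w$ need not be three times differentiable, and the covariance chosen by Player $1$ need not be continuous. We therefore work with finite differences.

\begin{lemma}\label{lem:mart}
In the second case of Lemma \ref{lem:structure}, let $X$ be an optimal play and $B\subset U$ a closed ball. Let $\sigma\le\tau\le2$ be stopping times with $X_t\in B$ for $\sigma<t<\tau$. Then, on $[\sigma,\tau]$, $Dw(X)$ is a martingale and $G(M(X))$ is a supermartingale.
\end{lemma}

\begin{proof}
In this proof constants may depend on $w$ and $B$, and $\rho>0$ is small. Write $\langle\varphi\rangle:=\E\int_\sigma^\tau\varphi_t\,\d t$ and $\|\varphi\|:=\langle|\varphi|^2\rangle^{1/2}$, where functions of $x$ are evaluated at $X_t$.

\vspace{0.3em}
{\bf Step 1.} Since $G$ is differentiable at $M(X_t)$, we have $c_t=c^0_t+c^1_t$, where $c^0_t=G'(M(X_t))$, and $c^1_t\in\Sigma_1$ attains $F(M(X_t))$. Define the non--negative processes
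\[
e^0_t(y):=c^0_t:M(X_t+y)-G(M(X_t+y)),\qquad e^1_t(y):=F(M(X_t+y))-c^1_t:M(X_t+y).
\]
By It\^o's formula and \eqref{frozen},
\begin{equation}\label{shift}
\d w(X_t+y)=Dw(X_t+y)\cdot\d X_t+\big(e^0_t(y)-e^1_t(y)-\kappa\big)\d t .
\end{equation}
With $\Delta:=M(X_t+y)-M(X_t)$, roundness gives, uniformly as $y\to0$,
\begin{equation}\label{taylor}
e^0_t(y)=-\tfrac12G''(M(X_t))[\Delta,\Delta]+o(|\Delta|^2).
\end{equation}
Put $N_\rho(x):=\rho^{\beta-1}[M]_{\beta,B_\rho(x)}$, so that $|\Delta|\le\rho N_\rho(X_t)$ for $|y|\le\rho$. The second difference $w(x+y)+w(x-y)-2w(x)$ is $O(|y|^2)$. Applying \eqref{shift} to it gives
\[
\langle e^1(y)+e^1(-y)\rangle\le C|y|^2+\langle e^0(y)+e^0(-y)\rangle .
\]
Thus the loss of Player $1$ is controlled by that of Player $0$, and
\begin{equation}\label{loss}
\langle e^0(y)+e^1(y)\rangle\le C\rho^2\big(1+\|N_\rho\|^2\big),\qquad|y|\le\rho .
\end{equation}

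{\bf Step 2.} We construct a third derivative of $w$ along $X$. Let $\Pi_\rho$ be the orthogonal projection of $L^2(B_\rho)$ onto polynomials of degree at most two in $y$, and set
\[
R_\rho(x,y):=(I-\Pi_\rho)[w(x+\cdot)](y),\qquad
S_\rho(x):=\rho^{-2}\Big(\frac1{|B_\rho|}\int_{B_\rho}|D_xR_\rho(x,y)|^2\d y\Big)^{1/2}.
\]
We have $|R_\rho|\le C\rho^{2+\beta}$. By \eqref{shift}, the drift of $R_\rho(X_t,y)$ is $(I-\Pi_\rho)[e^0_t-e^1_t](y)$. Apply It\^o's formula to $R_\rho(X_t,y)^2$, use ellipticity and \eqref{loss}, and average over $y$. This gives
\begin{equation}\label{S}
\|S_\rho\|\le C\rho^{\beta/2}\big(1+\|N_\rho\|\big).
\end{equation}

Let $\Gamma_\rho(x)$ be the tensor with entries $\partial_{y_i}\partial_{y_j}\Pi_\rho[\partial_kw(x+\cdot)]$, and let $\Gamma_\rho y$ be the matrix obtained by contracting the index $j$ with $y$. Note that $D_xR_\rho=(I-\Pi_\rho)[Dw(x+\cdot)]$. By equivalence of norms on polynomials,
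\begin{equation}\label{Gamma}
|\Gamma_\rho|\le CN_\rho,\qquad|\Gamma_{\rho/2}-\Gamma_\rho|\le CS_\rho .
\end{equation}
Interpolate the $C^1$ norm of $D_xR_\rho(x,\cdot)$ between its $C^{1,\beta}$ seminorm and its $L^2$ norm. For every $\eps>0$, we get
\begin{equation}\label{interp}
\sup_{|y|\le\rho}\big|M(x+y)-M(x)-\Gamma_\rho(x)y\big|\le\rho\big(\eps N_\rho(x)+C_\eps S_\rho(x)\big).
\end{equation}
For small $\rho$, Lemma \ref{lem:flat} (i) applies on $B_\rho(x)$ to the Taylor polynomial of $w$ at $x\in B$. It bounds $N_{\rho/2}(x)$ by $C\rho^{-1}\sup_{|y|\le\rho}|M(x+y)-M(x)|$. Together with \eqref{interp}, this yields
\begin{equation}\label{N}
N_{\rho/2}\le\tfrac14N_\rho+C\big(S_\rho+|\Gamma_\rho|\big).
\end{equation}
Let $\rho_j:=2^{-j}$ and $n_j:=\|N_{\rho_j}\|<\infty$. Combining \eqref{S}, \eqref{Gamma} and \eqref{N}, we find, for $j\ge j_0$,
\[
n_{j+1}\le\Big(\frac14+C\rho_{j_0}^{\beta/2}\Big)\max_{j_0\le i\le j}n_i+C\big(1+\|\Gamma_{\rho_{j_0}}\|\big).
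\]
Choosing $j_0$ large shows that $(n_j)$ is bounded. Then $\sum_j\|S_{\rho_j}\|<\infty$, so $\Gamma_{\rho_j}(X)$ converges for $\|\cdot\|$ to a process $\Gamma$. By \eqref{interp},
\begin{equation}\label{third}
\Big\|\sup_{|y|\le1}\big|\rho_j^{-1}\big(M(X+\rho_jy)-M(X)\big)-\Gamma y\big|\Big\|\longrightarrow0 .
\end{equation}
The tensor $\Gamma$ is symmetric in $(i,j)$ by construction, and in $(k,i)$ by \eqref{third}. It is therefore fully symmetric.

\vspace{0.3em}
{\bf Step 3.} Fix $|y|\le1$. By \eqref{loss}, the drift of $\rho_j^{-1}(w(X+\rho_jy)-w(X))$ tends to zero in $L^1$. Hence $Dw(X)$ is a martingale.

Next consider $\rho_j^{-2}(w(X+\rho_jy)+w(X-\rho_jy)-2w(X))$, which converges uniformly to $y\cdot M(X)y$. Define the non--negative matrices $Q_t$ by $y\cdot Q_ty:=-G''(M(X_t))[\Gamma_ty,\Gamma_ty]$. By \eqref{third}, the integrand of the martingale part tends to $(\Gamma y)y$ in $L^2$. By \eqref{taylor} and \eqref{third}, $\rho_j^{-2}(e^0(\rho_jy)+e^0(-\rho_jy))\to y\cdot Qy$ in $L^1$. The integral of the terms in $e^1$ must then converge as well, and it is non--decreasing. Consequently
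\[
\d M(X_t)=\Gamma_t\,\d X_t+Q_t\,\d t-\d Y_t,
\]
where $Y$ is continuous, adapted, and non--decreasing for the order of symmetric matrices. By It\^o's formula, the finite variation part of $\d G(M(X_t))$ is
\[
c^0_t:(Q_t\,\d t-\d Y_t)-c_t:Q_t\,\d t=-c^1_t:Q_t\,\d t-c^0_t:\d Y_t\le0.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:frozen}}

It is enough to consider large $L$.

\vspace{0.3em}
{\bf Case (i).} If $w$ is a polynomial, then $\Theta W\le C$ and there is nothing to prove. Otherwise, for a.e. $s$ we have $X_s\in U$ almost surely. The sets $U_m:=\{x\in U:|x|\le m,\ G(M(x))\le m\}$ are compact by Lemma \ref{lem:structure}, and exhaust $U$. Covering them by finitely many balls, we deduce from Lemma \ref{lem:mart} that, conditionally on the past at time $s$, $G(M(X))$ is a positive supermartingale until $X$ leaves $U_m$. It reaches the level $m$ before that exit with conditional probability at most $G(M(X_s))/m$. Hence $X$ stays in $U$ on $[s,2]$, and $Z:=Dw(X)$ is a local martingale there. Since $Dw$ is continuous with linear growth, we may let $s\to0$. Thus $Z$ is a martingale on $[0,2]$, with $\E|Z_2-Z_0|^2\le C$.

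Put $o(x,r):=r^{-1}\max_{\overline B_r(x)}|Dw-Dw(x)|$, so that $E(W;(t,x),r)\le24+o(x,r)$. For $r_0>0$, consider the closed set
\[
A:=\big\{x\in\overline B_1:\ o(x,r)\ge L/2\mbox{ for some }r\in[r_0,1]\big\},
\]
and let $r=r(x)$ be the largest such radius. As $o\le C$ on $\overline B_1\times[1,2]$, we have $o(x,2r)\le L/2$. The components of $Dw$ belong to $\Pu(0)$. By the H\"older estimate, $|Dw-Dw(x)|\ge Lr/4$ on a ball of radius $r/C$ contained in $B_{2r}(x)$. Starting from $x$, the play is in this ball after a time $r^2$ with conditional probability at least $1/C$, by (T6).

Set $\sigma_0:=0$, and let $\tau_i$ be the first time after $\sigma_{i-1}$ at which $X\in A$. As long as $\tau_i\le1$, let $\sigma_i:=\tau_i+r(X_{\tau_i})^2$. Then
\[
L^2\,\E\int_0^1\1_A(X_t)\,\d t\le L^2\,\E\sum_i(\sigma_i-\tau_i)\le C\,\E\sum_i|Z_{\sigma_i}-Z_{\tau_i}|^2\le C .
\]
We conclude by letting $r_0\to0$.

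\vspace{0.3em}
{\bf Case (iii).} Let $\bar c\in\Sigma_0$ and $\lambda\bar c\in\Sigma_1$ with $\lambda>0$. Then $\bar c$ is positive definite, and Lemma \ref{lem:super} gives, a.e.,
\[
-C\le G(M)\le\bar c:M\le\lambda^{-1}F(M)=-\lambda^{-1}\big(\kappa+G(M)\big)\le C.
\]
By Lemma \ref{lem:ae}, $|\bar c:D^2w|\le C$ in the viscosity sense, hence in the sense of distributions \cite{Ishii}. By the Calder\'on--Zygmund and Hardy--Littlewood theorems, $\Theta W$ is bounded in $L^{2d+2}(Q_1(0))$. Krylov's estimate gives $\Phi(\bS,L)\le CL^{-2}$.

\vspace{0.3em}
{\bf Case (ii).} Let $k$ be the least element of $\Sigma_0$, and take $\bar c\in\Sigma_1+k$. For small $\eps>0$, the pair $(\Sigma_0-k+\eps\bar c,\ \Sigma_1+k-\eps\bar c)$ belongs to $\cK$, and has the same $F+G$ and the same $\cS$ as $\bS$. Its two sets contain $\eps\bar c$ and $(1-\eps)\bar c$ respectively, so Case (iii) applies. \qed

\section{Integrability of the Hessian along almost optimal plays}

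\subsection{A compactness lemma and the set $\cO$}

\begin{lemma}\label{lem:compact}
Fix $\bS\in\cK$. Let $v_k$ be continuous functions on cylinders exhausting $\R\times\R^d$, with $|v_k|\le24(1+|t|+|x|^2)$, which have second--order expansions in $x$ a.e. Let $X^k$ be It\^o processes on $[0,2]$ starting from $0$, with drifts tending uniformly to $0$, and covariances $c^k$ in a fixed set $\S_{\delta'}$. Assume that

{\rm(a)} for every $P=\kappa t+p(x)$ with $\deg p\le2$ and $\kappa+(F+G)(D^2p)=0$, we have $v_k-P\in\Pu(o(1))$ on every bounded set;

{\rm(b)} the distance from $(D^2v_k(t,X^k_t),c^k_t)$ to the graph of $\cS$ tends to $0$ in $\d t\otimes\d\P$--measure.

\noindent Then, for every $L>0$,
\[
\limsup_{k\to\infty}\E\int_0^1\1_{\{|X^k_t|\le1,\ \Theta v_k(t,X^k_t)>L+1\}}\,\d t\le\Phi(\bS,L).
\]
\end{lemma}

\begin{proof}
We pass to subsequences freely. By (a) and (T1), $v_k\to W$ locally uniformly, and $W-P\in\Pu(0)$ for all $P$ as in (a). Any test polynomial differs from such a $P$ by a multiple of $t$, so $W$ is a viscosity solution of $\partial_tW+(F+G)(D^2W)=0$. The H\"older estimate for $\partial_tW$ in (T2), applied on $Q_R(0)$ with $R\to\infty$, shows that $\partial_tW$ is constant. Thus $W$ is a normalised solution. By Lemma \ref{lem:measure} and Krylov's estimate,
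\begin{equation}\label{conv}
\Theta(v_k-W)(t,X^k_t)\longrightarrow0\quad\mbox{in measure}.
\end{equation}
In particular, (b) remains true with $M(X^k_t)$ in place of $D^2v_k(t,X^k_t)$.

Let $d_\eta(x)$ be the supremum of ${\rm dist}(c,\cS(M(x)))$ over all $c$ such that $(M(x),c)$ is within $\eta$ of the graph of $\cS$. The graph is closed, so $d_\eta\to0$ a.e. as $\eta\to0$. Since Krylov's estimate is uniform in $k$, we get ${\rm dist}(c^k_t,\cS(M(X^k_t)))\to0$ in measure.

By tightness and Skorokhod's theorem, we may assume that $(X^k,\int_0^\cdot c^k)$ converges uniformly a.s. to $(X,\int_0^\cdot c)$, where $X$ is a martingale with covariance $c\in\S_{\delta'}$. Krylov's estimate and Lusin's theorem give $\E\int_0^2|\varphi(X^k_t)-\varphi(X_t)|\,\d t\to0$ for every bounded Borel $\varphi$. Take $\varphi(x)=\max\{c:\gamma,\ c\in\cS(M(x))\}$, with $\gamma$ in a countable dense set. It follows that $c_t:\gamma\le\varphi(X_t)$ a.e., so $X$ is an optimal play. Finally, take for $\varphi$ the indicator of $\{|x|\le1,\ \Theta W>L\}$, and use \eqref{conv}.
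\end{proof}

For $n\ge1$, choose $L_n\ge4$ so large that
\[
\frac n{(L_n-1)^2}<\frac{q_n}{1+2n},\qquad\mbox{where}\quad q_n:=2^{-n-1}\ell_n^{-3/2},\quad\ell_n:=5(L_n+1).
\]
Let $\cO_n$ be the interior in $\cK$ of the set of pairs such that
\begin{equation}\label{On}
{\rm Tr}[c]<n\ \mbox{ for all }c\in\Sigma_0+\Sigma_1,\qquad\Phi(\bS,L_n)<\frac{q_n}{1+2n},
\end{equation}
and define $\cO:=\bigcup_n\cO_n$.

\begin{proposition}\label{prop:O}
The open set $\cO$ contains all standard pairs, and is dense in $\cK$.
\end{proposition}

\begin{proof}
Let $\bS^k\to\bS$. Normalised solutions and optimal plays for $\bS^k$ satisfy the assumptions of Lemma \ref{lem:compact}. Indeed, (a) is clear. For (b), the Hessians along the plays are tight by (T3) and (T6), and on bounded sets the graph of $\cS^k$ is eventually contained in any neighbourhood of the graph of $\cS$. Hence $\limsup_k\Phi(\bS^k,L_n)\le\Phi(\bS,L_n-1)$. If $\bS$ is standard, Proposition \ref{prop:frozen} now gives $\bS\in\cO_n$ for large $n$. For density, approximate $\Sigma_0+\eps I$ by convex bodies whose support functions are smooth away from the origin \cite{Schneider}. These are eventually round, with $V=\R^d$.
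\end{proof}

\subsection{A path of approximating equations}\label{sect:path}

From now on, Assumption \ref{ass} and \eqref{range} are in force. We extend the coefficients as constants in time outside $[0,T]$, and take $g\in C^2_b(\R^d)$. Constants may depend on these data, but not on the large parameter $K$ or on $s\in[0,1]$.

With $\Psi_\delta$ as in (T5), set
\[
H^+:=\max\{H,\ \Psi_\delta(\gamma)-K\},\qquad H^-:=\min\{H,\ K-\Psi_\delta(-\gamma)\}.
\]
By (T5), the equations $\partial_tu^\pm+H^\pm(\cdot,Du^\pm,D^2u^\pm)=0$, $u^\pm(T,\cdot)=g$, have solutions on $[-2,T]\times\R^d$ whose $W^{1,2}_\infty$ norms are at most $CK$. Let $\delta_1$ be an ellipticity constant of $H^\pm$, and fix $C_1\ge1$ such that $\partial_tu^\pm+\Psi_{\delta_1}(D^2u^\pm)\le C_1K$. Define
\[
H^s:=\max\big\{(1-s)H^-+sH^+,\ \Psi_{\delta_1}(\gamma)-C_1K\big\}.
\]
These operators have a common ellipticity constant $\delta_2$. Again by (T5), the corresponding problems have solutions $u^s$ of norm at most $CK$, and we may take $u^0=u^-$ and $u^1=u^+$. We extend $u^s$ by $g$ for $t\ge T$, which creates a source term bounded by $C$ in its equation. The maximum principle and (T4) give
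\begin{equation}\label{lip}
|u^s|+|Du^s|\le C\quad\mbox{on }[-1,\infty)\times\R^d.
\end{equation}
Hence there is $\nu>0$ such that, for large $K$ and for gradients obeying \eqref{lip},
\begin{equation}\label{same}
H^s=H\quad\mbox{whenever }|\gamma|\le\nu K.
\end{equation}

\subsection{The occupation estimate}

Fix $\rho>0$. A matrix $c$ is \emph{$\rho$--optimal} at $(\theta,\gamma)$ if $c=c_0+c_1$, where $c_i\in\Sigma_i(\theta)$ attain $G(\theta,\gamma)$ and $F(\theta,\gamma)$ up to an error $\rho$. Let $u=u^s$, and let $\hat b,\hat c$ be Borel functions on $[0,\infty)\times\R^d$ with $|\hat b|\le\sup|b|$ and $\hat c\in\S_{\delta_2}$. Let $X$ be any weak solution with drift $\hat b$ and covariance $\hat c$, started at $(t_0,x_0)$ with $t_0\ge0$. Define
\[
\mu(\cdot):=\E\int_{t_0}^\infty\1_{\{(t,X_t)\in\,\cdot\,\}}\,\d t,\qquad
\cN:=\big\{\theta:\ |D^2u(\theta)|\le\nu K-1,\ \hat c(\theta)\mbox{ is not $\rho$--optimal at }(\theta,D^2u(\theta))\big\}.
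\]

\begin{proposition}\label{prop:occ}
For large $K$, we have $\mu(|D^2u|>\nu K)\le CK^{-3/2}+C\mu(\cN)$, where $C$ does not depend on $K$, $s$, $\hat b$, $\hat c$ or $X$.
\end{proposition}

\begin{proof}
By \eqref{range}, the range of $\bS(\cdot)$ is covered by compact sets $\cK_n\subset\cO_n$, $n\le n_0$.

\vspace{0.3em}
{\bf Step 1.} We claim that there is $\Lambda$ with the following property. Let $\Lambda\le\lambda\le K/\Lambda$ and $n\le n_0$. Let $\theta=(t,x)$, with $t\ge0$, and $r\in(0,1]$ satisfy
\[
\bS(\theta)\in\cK_n,\qquad E(u;\theta,r)=\lambda\ge E(u;\theta,r')\quad\mbox{for }r\le r'\le1.
\]
If $X$ starts from $\theta$, and $\sigma$ is the first time at which $(\cdot,X)$ reaches the boundary of $Q_r(\theta)$, then
\begin{equation}\label{onestep}
\E\int_t^\sigma\1_{\{\Theta u>(L_n+1)\lambda\}}(t',X_{t'})\,\d t'\le q_n\,\E[\sigma-t]+\Lambda\,\E\int_t^\sigma\1_{\cN}(t',X_{t'})\,\d t' .
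\end{equation}
Suppose that this fails for $\Lambda=k\to\infty$, and index the corresponding objects by $k$. We may assume that $n$ is fixed and that $\bS(\theta_k)\to\bS\in\cK_n$. By \eqref{lip}, $r_k^2\le C/\lambda_k\to0$. Let $l_k$ be the optimal affine function on $Q_{r_k}(\theta_k)$, and set
\[
v_k(t,x):=\frac{(u_k-l_k)(t_k+r_k^2t,\ x_k+r_kx)}{\lambda_kr_k^2}.
\]
Then $E(v_k;0,R)\le1$ for $1\le R\le1/r_k$. The optimal affine functions at radii $R$ and $2R$ differ by at most $5R^2$ on $B_R$. Summing over dyadic radii gives $|v_k|\le24(1+|t|+|x|^2)$ on $Q_{1/(2r_k)}(0)$. Since $\lambda_k\to\infty$ and $K_k/\lambda_k\to\infty$, \eqref{lip}, \eqref{same} and uniform continuity show that the rescaled operators converge locally uniformly to the operator $F+G$ of $\bS$. They are uniformly elliptic, so condition (a) of Lemma \ref{lem:compact} holds.

Let $X^k$ and $\sigma_k\le1$ be the rescaled process and exit time. The drift of $X^k$ is $O(r_k)$. As \eqref{onestep} fails, the expected rescaled time spent in $\cN$ before $\sigma_k$ is at most $1/k$. After $\sigma_k$ we are free to redefine the process. We continue it, by (T6), with zero drift and a Borel choice of $0$--optimal covariance for $u_k$. By (T3) and (T6), $D^2v_k(t,X^k_t)$ is tight for $\d t\otimes\d\P$ on $[0,2]$. Therefore, outside a set of vanishing measure, $c^k_t$ is $(\rho/\lambda_k)$--optimal at $D^2v_k(t,X^k_t)$ for a pair which tends to $\bS$. This gives condition (b). It also gives, by It\^o's formula and \eqref{On},
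\[
1\le\E\big[\sigma_k+|X^k_{\sigma_k}|^2\big]\le(1+2n)\,\E[\sigma_k]+o(1).
\]
At points of $Q_{r_k}(\theta_k)$, the radii in $[r_k,1]$ contribute at most $4\lambda_k$ to $\Theta u_k$. So $\Theta u_k>(L_n+1)\lambda_k$ implies $\Theta v_k>L_n+1$ at the rescaled point. Lemma \ref{lem:compact} and the failure of \eqref{onestep} now yield $\Phi(\bS,L_n)\ge q_n/(1+2n)$, which contradicts \eqref{On}.

\vspace{0.3em}
{\bf Step 2.} We may enlarge $\Lambda$ so that $\Lambda>4\sup|u|$, and $\Theta u<\Lambda/5$ for $t\ge T+1$. For $\Lambda\le\lambda\le K/\Lambda$ and $r_0>0$, consider the closed set
\[
A:=\big\{\theta:\ \bS(\theta)\in\cK_n,\ E(u;\theta,r)\ge\lambda\mbox{ for some }r\in[r_0,1]\big\}.
\]
For $\theta\in A$, the largest such radius $r(\theta)$ is at most $1/2$, and satisfies the hypothesis of Step 1. Moreover $\Theta u\ge\lambda/4$ on $Q_{r(\theta)}(\theta)$. Set $\sigma_0:=t_0$. Let $\tau_i$ be the first time after $\sigma_{i-1}$ at which $(t,X_t)\in A$, and let $\sigma_i$ be the subsequent exit time from the cylinder attached to $(\tau_i,X_{\tau_i})$. The intervals $[\tau_i,\sigma_i)$ are disjoint, and cover the time spent in $A$. Apply \eqref{onestep} conditionally at each $\tau_i$, sum over $i$, and let $r_0\to0$. With $m(\lambda):=\mu(\Theta u>\lambda)$, we obtain
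\[
\mu\big(\bS(\cdot)\in\cK_n,\ \Theta u>(L_n+1)\lambda\big)\le q_n\,m(\lambda/5)+\Lambda\mu(\cN).
\]
Consequently, for $\Lambda\max_{n\le n_0}(L_n+1)\le\lambda\le K/\Lambda$,
\[
m(\lambda)\le\sum_{n\le n_0}q_n\,m(\lambda/\ell_n)+n_0\Lambda\mu(\cN).
\]
Now $m\le T+1$ on $[\Lambda/5,\infty)$, and $\sum_nq_n\le\sum_nq_n\ell_n^{3/2}\le1/2$. By induction over dyadic ranges of $\lambda$,
\[
m(\lambda)\le C\lambda^{-3/2}+2n_0\Lambda\mu(\cN),\qquad\Lambda/5\le\lambda\le K/\Lambda .
\]
Since $|D^2u|\le C\Theta u$ a.e., it remains to take for $\lambda$ a small multiple of $K$.
\end{proof}

\section{Proof of Theorems \ref{thm:pde} and \ref{thm:game}}

\subsection{Proof of Theorem \ref{thm:pde}}

The set $\cO$ is that of Proposition \ref{prop:O}. We first take $g\in C^2_b(\R^d)$.

\vspace{0.3em}
{\bf Step 1.} We prove that
\begin{equation}\label{gap}
u^+-u^-\le CK^{-1/2}\quad\mbox{on }[0,T]\times\R^d .
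\end{equation}
Fix $K$. Let $\eta$ be the inverse of a large integer, and put $u:=u^s$, $u':=u^{s+\eta}$ and $v:=u'-u$. By \eqref{same}, for $-1\le t<T$,
\[
\partial_tv+\big[H^{s+\eta}(\cdot,Du',D^2u')-H^{s+\eta}(\cdot,Du,D^2u)\big]+\varphi=0,\qquad0\le\varphi\le C\eta K\1_{\{|D^2u|>\nu K\}}.
\]
The bracket equals $\hat c:D^2v+\hat b\cdot Dv$ for some Borel $\hat c\in\S_{\delta_2}$ and $|\hat b|\le\sup|b|$. Hence $|v|\le C\eta K$. As $|D^2v|\le CK$, interpolation gives $|Dv|\le CK\sqrt\eta$, and so $v\in\Pu(CK\sqrt\eta)$. By (T3),
\begin{equation}\label{small}
\sup_{s}\ \sup_{\theta\in[0,T]\times\R^d}\big|\{|D^2v|>1\}\cap Q_{1/2}(\theta)\big|\longrightarrow0\quad\mbox{as }\eta\to0.
\end{equation}

On the set $\{t<T,\ |D^2u|\le\nu K-1,\ |D^2v|\le1\}$, both terms of the bracket are values of $H$. There we choose, in a Borel way, an action $a_0$ attaining the minimum in $H(\cdot,Du,D^2u)$, and then an action $a_1$ maximising $h(\cdot,Du',D^2u',a_0,\cdot)$. We redefine $(\hat b,\hat c):=(b,c)(\cdot,a_0,a_1)$ on this set. The bracket is then at most $\hat c:D^2v+\hat b\cdot Dv$. Since the lower order terms of $h$ are bounded by \eqref{lip}, and $|D^2v|\le1$, the new $\hat c$ is $\rho$--optimal at $(\theta,D^2u)$, with $\rho$ depending only on the data. For $t\ge T$, take $\hat b=0$ and a $0$--optimal $\hat c$.

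With these choices $\cN\subset\{t<T,\ |D^2v|>1\}$. By \eqref{small} and (T6), $\mu(\cN)\to0$ as $\eta\to0$, uniformly in $s$ and in the starting point. The It\^o--Krylov formula and Proposition \ref{prop:occ} give
\[
v(t_0,x_0)\le C\eta K\,\mu(|D^2u|>\nu K)\le C\eta K\big(K^{-3/2}+o(1)\big).
\]
Summing over $s=0,\eta,\dots,1-\eta$, and letting $\eta\to0$, proves \eqref{gap}.

\vspace{0.3em}
{\bf Step 2.} Let $\underline v$ be as in (ii). We show that $\underline v\le u^+$. Since $H\le H^+$, we have $\partial_tu^++H(\cdot,Du^+,D^2u^+)\le0$ a.e. Let $u_j$ be mollifications of $u^+$. The continuous functions $f_j:=(\partial_tu_j+H(\cdot,Du_j,D^2u_j))^+$ are uniformly bounded, and tend to $0$ a.e. on $(0,T)\times\R^d$. For $C$ large and $\eps>0$, the function
\[
\phi_j:=\underline v-u_j-\eps e^{C(T-t)}(1+|x|^2)
\]
satisfies $\partial_t\phi_j+\mathcal M^+(D^2\phi_j)+\sup|b|\,|D\phi_j|\ge-f_j$ in the viscosity sense. It is negative outside a ball independent of $j$, and at most $o(1)$ at time $T$. The parabolic Aleksandrov estimate gives $\limsup_j\sup\phi_j\le0$. Letting $\eps\to0$ yields $\underline v\le u^+$. In the same way, $u^-\le\overline v$.

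The function $u^-$ is a viscosity sub--solution of \eqref{HJBI}, and $u^+$ is a super--solution. Thus every $u^-$ lies below every $u^+$, whatever the two values of $K$. By \eqref{gap}, both families converge uniformly to the same function $u$. It is a viscosity solution, and $\underline v\le u\le\overline v$.

\vspace{0.3em}
{\bf Step 3.} By comparison, the map $g\mapsto u$ is non--expansive for the supremum norm. Uniform approximation of $g$ extends (i) and (ii) to bounded uniformly continuous data. \qed

\subsection{Proof of Theorem \ref{thm:game}}

Let $u$ solve \eqref{HJBI} on an interval $[t',t'']$, with a bounded uniformly continuous terminal condition $g$. Take $u^\pm$ for a smooth approximation of $g$ and a large $K$, so that $|u^\pm-u|\le\eps/2$. Let $\widehat\alpha^0(\theta)$ be a Borel minimiser of $\max_{a_1}h(\theta,Du^+,D^2u^+,\cdot,a_1)$. If Player $0$ uses this feedback on $[t',t'']$, the It\^o--Krylov formula gives, for every control of Player $1$ and every weak solution,
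\begin{equation}\label{guarantee}
\E\Big[g(X_{t''})+\int_{t'}^{t''}f(t,X_t,\alpha_t)\,\d t\ \Big|\ \mathcal F_{t'}\Big]\le u(t',X_{t'})+\eps .
\end{equation}
By the Isaacs condition, $u^-$ provides a feedback $\widehat\alpha^1$ with the opposite guarantee. This constructs the required controls when $\xi=g(X_T)$.

Next let $\xi=\phi_n(X_{t_1},\dots,X_{t_n})$, where $0=t_0<\dots<t_n=T$ and $\phi_n$ is bounded and uniformly continuous. With $x_0:=0$, define $\phi_{j-1}(x_1,\dots,x_{j-1})$ as the value at $(t_{j-1},x_{j-1})$ of the solution with terminal condition $\phi_j(x_1,\dots,x_{j-1},\cdot)$ at time $t_j$. These functions are uniformly continuous. Indeed, the solution map is non--expansive, and the bound \eqref{lip} depends on a mollified terminal condition only through its $C^2$ norm. At time $t_{j-1}$, partition the values of $(X_{t_1},\dots,X_{t_{j-1}})$ into small cubes, and use on each cube the feedback attached to its centre. By \eqref{guarantee} and backward induction, these elementary controls guarantee the number $\phi_0$ to each player, up to an arbitrarily small error.

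For general $\xi$, let $\xi_n$ be $\xi$ evaluated on the linear interpolation of $X$ along the grid of mesh $T/n$, and let $V_n$ be the number just constructed for $\xi_n$. The coefficients are bounded, so $\E|\xi-\xi_n|\le e_n\to0$, uniformly over all controls and weak solutions. Play the control of Player $0$ for $\xi_n$ against that of Player $1$ for $\xi_m$. A weak solution exists, so $|V_n-V_m|\le e_n+e_m$. Hence $V_n$ converges to a number $V_0$, which each player guarantees up to $\eps$ with an elementary control. This gives $\overline V_0\le V_0\le\underline V_0$. The reverse inequality holds because $\cP(\alpha)\ne\emptyset$ on $\cA^0\times\cA^1$. \qed

\section{Appendix: classical estimates}

Operators below are uniformly elliptic unless stated otherwise. The exponents $p_0,\beta>0$ depend only on the dimension and the ellipticity constant.

\begin{itemize}
\item[(T1)] Functions in $\Pu(\rho)$ satisfy interior H\"older estimates. If $v\ge0$ and $\mathcal M^-(D^2v)\le0$ in $B_2$, then $\|v\|_{L^{p_0}(B_1)}\le C\inf_{B_1}v$. If $\mathcal M^+(D^2v)\ge0$ in $B_2$, then $\sup_{B_1}v\le C_p\|v^+\|_{L^p(B_2)}$ for every $p>0$. We also use the elliptic and parabolic Aleksandrov estimates, and the fact that $W^{1,2}_\infty$ sub--solutions are viscosity sub--solutions. See \cite{CC,Wang,CKS}.

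\item[(T2)] For an operator depending only on the Hessian, the difference of a sub--solution and a super--solution is a sub--solution for $\mathcal M^+$. Solutions satisfy interior $C^{1,\beta}$ estimates, and their first derivatives are in $\Pu(0)$. Parabolic solutions satisfy $r^{2+\beta}[\partial_tv]_{\beta,Q_r}\le C\sup_{Q_{2r}}|v|$ if the operator vanishes at $0$. Elliptic solutions have second--order expansions a.e. If the operator is convex or concave and the right side is H\"older continuous, interior $C^{2,\beta'}$ estimates hold for some $\beta'>0$. See \cite{CC,Wang,CCKS}.

\item[(T3)] If $v\in\Pu(\rho)$ in $Q_{2r}$, then the $L^{p_0}$ average of $\Theta_rv$ over $Q_r$ is at most $C(r^{-2}\sup_{Q_{2r}}|v|+\rho)$. See \cite{Lin,CC,Wang,Daniel}. These references bound $|v-\ell|$ by a paraboloid on one side in time. The bound on the other side follows by comparison with $\pm C\lambda(|y-x|^2+C(t-s))$, $s\le t$, where $\lambda$ is the opening of that paraboloid plus $r^{-2}\sup|v|+\rho$.

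\item[(T4)] Let $\widetilde H(\theta,z,\gamma)$ be Lipschitz in $z$, with $\widetilde H(\cdot,0,0)$ bounded, and let $|\widetilde H(\theta,0,\gamma)-\widetilde H(\theta',0,\gamma)|\le\omega(|\theta-\theta'|)(1+|\gamma|)$ for a modulus $\omega$. Then bounded strong solutions of the parabolic equation, with a bounded measurable source, satisfy an interior gradient bound depending only on these data \cite[Theorem 7.3]{CKS}.

\item[(T5)] There is a convex, positively homogeneous, uniformly elliptic function $\Psi_\delta(\gamma)$, depending only on $d$ and $\delta$, with the following property \cite[Theorem 2.2]{K13}. Let $\widetilde H$ be measurable, Lipschitz in $(z,\gamma)$, with $\widetilde H_\gamma\in\S_\delta$ and $|\widetilde H(\theta,z,0)|\le\bar H+K_0|z|$. For $K>0$ and $g\in W^2_\infty(\R^d)$, the equation
\[
\partial_tv+\max\{\widetilde H(\cdot,Dv,D^2v),\ \Psi_\delta(D^2v)-K\}=0,\qquad v(T,\cdot)=g,
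\]
has a solution whose $W^{1,2}_\infty$ norm is at most $C(\bar H+K+\|g\|_{W^2_\infty})$. Here $C$ depends only on $d$, $\delta$, $K_0$ and the length of the time interval.

\item[(T6)] Let $X$ be an It\^o process with bounded drift and covariance in $\S_\delta$. On bounded time intervals, Krylov's estimate $\E\int|\varphi|(t,X_t)\,\d t\le C\sup_\theta\|\varphi\|_{L^{d+1}(Q_1(\theta))}$ holds, and It\^o's formula applies to $W^{1,2}_\infty$ functions. For Borel Markovian coefficients of this kind, weak solutions exist and can be chosen measurably in the starting point \cite{K73,K80}. If the drift vanishes and $X_0=x$, then $X_{r^2}$ belongs to any given ball of radius $\eps r$ in $B_{2r}(x)$ with probability bounded below in terms of $\eps$, $d$ and $\delta$ \cite[Section I.8]{Bass}.
\end{itemize}

\begin{lemma}\label{lem:ae}
Let $v=v(x)\in\Pu(\rho)$ have second--order expansions a.e. Let $I(x,\gamma)$ be continuous and non--decreasing in $\gamma$, possibly degenerate. If $I(x,D^2v)\ge0$ a.e., then this inequality holds in the viscosity sense. The same is true of the reverse inequality.
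\end{lemma}

\begin{proof}
Let $v-\varphi$ have a strict local maximum at $x$, with $\varphi$ smooth. The function $v-\varphi$ is a sub--solution for $\mathcal M^+$ with bounded right side. By the Aleksandrov estimate \cite[Chapter 3]{CC}, its upper contact set has positive measure in every small ball around $x$. At almost every contact point $y$ we have $D^2v(y)\le D^2\varphi(y)$, so $I(y,D^2\varphi(y))\ge0$. Let $y\to x$.
\end{proof}

\begin{lemma}\label{lem:measure}
Let $W=\kappa t+w(x)$ solve $\partial_tW+I(D^2W)=0$ in an open set, and let $v_k\to W$ locally uniformly. Assume that $v_k-P\in\Pu(o(1))$ locally, for every $P=\kappa t+p(x)$ with $\deg p\le2$ which solves the same equation. Then $\Theta_\rho(v_k-W)\to0$ in measure on every compact set of points $\theta$ whose cylinders $Q_\rho(\theta)$ lie in the domain.
\end{lemma}

\begin{proof}
Fix $\eps>0$. At almost every point, $W$ has a Taylor polynomial $P$ of the above form. By Vitali's theorem, we can cover the compact set, up to measure $\eps$, by finitely many disjoint cylinders $Q_{r_i}(\theta_i)$ such that $|W-P_i|\le\eps r_i^2$ on $Q_{2r_i}(\theta_i)$. Apply (T3) to $W-P_i$ and to $v_k-P_i$. For large $k$, it gives $\Theta_{r_i}(v_k-W)\le\sqrt\eps$ outside a fraction $C\eps^{p_0/2}$ of $Q_{r_i}(\theta_i)$. For radii between $\min_ir_i$ and $\rho$, the quantity $E(v_k-W;\cdot,r)$ tends to zero uniformly.
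\end{proof}

\end{document}
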